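\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mg}{\mathfrak g}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\ms}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{{\rm L}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\pn}{\mathsf n}
\newcommand{\po}{\mathsf o}
\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
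\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title[Conformal Killing tensors on 4-dimensional Lie groups]{Conformal Killing symmetric tensors on 4-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric Lie algebra is of Killing type if each of its conformal Killing symmetric tensors is Killing up to a multiple of the metric. We prove that every 4-dimensional Lie algebra is of Killing type for every positive definite metric, which settles the 4-dimensional cases left open by del Barco and Moroianu. On the non-unimodular algebras among these cases, the Killing tensors are generated by the metric and at most one further tensor, of degree 1, 2, 3, 4 or 6. In arbitrary dimension, we prove the Killing type property for all orthogonal direct sums, for a class containing the 2-step nilpotent algebras and the naturally reductive metrics on compact simple algebras, and for every metric on a solvable algebra which admits a metric of negative curvature.
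\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor $K$ on a Riemannian manifold can be read as a function on the tangent bundle which is polynomial along the fibres. Let $\dd$ denote the symmetrized covariant derivative and $\LL$ the product with the metric. The tensor is Killing if $\dd K=0$, which means that this function is a first integral of the geodesic flow. It is conformal Killing if $\dd K$ lies in the image of $\LL$. We refer to \cite{DS}, \cite{HMS} for the general theory.

Adding a tensor $\LL R$ to a Killing tensor always produces a conformal Killing tensor, said to be of Killing type. Del Barco and Moroianu \cite{dBM} asked whether a Riemannian Lie group can carry left-invariant conformal Killing tensors other than those obtained in this way from left-invariant tensors. When it does not, they call its metric Lie algebra of Killing type. They proved this property for 2-step nilpotent algebras, for algebras with an orthogonal abelian factor or a codimension one abelian ideal, and in dimension at most 3. In dimension 4 they treated the non-solvable algebras and those with 1-dimensional derived ideal.

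The 4-dimensional solvable algebras without a codimension one abelian ideal remained open. These are $\aff(\R)\oplus\aff(\R)$, $\aff(\C)$ and the non-nilpotent extensions of the Heisenberg algebra by a derivation. The subsequent description of left-invariant Killing tensors by Berto-Cuevas, del Barco and Moroianu \cite{BdBM} concerns algebras which do have such an ideal. The description of Killing tensors of arbitrary degree on solvable groups is posed in \cite[Problem 60]{BKM}.

In this paper we show that \emph{every metric Lie algebra of dimension at most $4$ is of Killing type}, and we enlarge the known classes in higher dimensions.

Section 2 recalls the algebraic form of the problem. Section 3 contains three results valid in all dimensions. Theorem \ref{teo:passive} extends the results of \cite{dBM} on 2-step nilpotent algebras and on abelian factors, Theorem \ref{teo:prod} treats all orthogonal direct sums, and Theorem \ref{teo:heintze} treats the algebras of negatively curved solvable groups.

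In Section 4 we regard a conformal Killing tensor in dimension 4 as an invariant curve of a foliation on the complex quadric of null directions. Proposition \ref{pro:key} splits this curve into reduced pieces whose degrees are controlled by the singular points of the foliation. The link between the degree of a first integral and the Kovalevskaya exponents goes back to Yoshida \cite{Yo}. Global relations between these exponents were used, for other vector fields, by Guillot \cite{Gu} and Przybylska \cite{Pr}.

Section 5 applies this to each remaining algebra and proves the main result, Theorem \ref{teo:main}. In the non-unimodular cases the proof also determines the algebra of Killing tensors. On $\aff(\R)\oplus\aff(\R)$ the exceptional metrics are the Toda lattices of rank two. This parallels the classifications of Adler--van Moerbeke \cite{AvM} and Kozlov--Treshchev \cite{KT}, which concern integrals on the whole phase space, whereas ours are only given on the zero energy level.

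We do not decide whether all metric Lie algebras of dimension at least 5 are of Killing type. Example \ref{ex:jacobi} shows that any proof of this would have to use the Jacobi identity.

\section{Conformal Killing tensors}

Let $(\mg,g)$ be a metric Lie algebra of dimension at least 2, with orthonormal basis $\{e_i\}$. We identify $x\in\mg$ with the linear form $g(x,\cdot)$, so that $\Sym^*\mg$ is the algebra of polynomials on $\mg$. All objects are extended $\C$-linearly to $\mg_\C$. We set $\LL:=\sum e_i^2$. On left-invariant tensors, $\dd$ is the derivation determined by
\begin{equation}\label{eq:d}
\dd x=\sum_i e_i\cdot[e_i,x],\qquad x\in\mg,
\end{equation}
see \cite[\S2]{dBM}. Thus $\dd=\frac12\{\LL,\cdot\}$ for the Poisson bracket extending the Lie bracket, and $\dd\LL=0$. Equivalently, $\dd$ is the derivative along the quadratic vector field $X$ given by
\[
g(X(\xi),x)=g(\xi,[\xi,x]).
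\]
This field is tangent to the spheres, and its divergence at $\xi$ is $\tr\ad_\xi$.

The derivation $\dd$ descends to $\A:=\Sym^*\mg_\C/(\LL)$. We call \emph{null integral} a homogeneous element $F\in\A$ with $\dd F=0$. The real null integrals are the classes of the conformal Killing tensors. Hence $(\mg,g)$ is of Killing type if and only if every real null integral is the class of a Killing tensor. This property is unchanged by rescaling $g$.

We shall use the following known results.

\begin{pro}[{\cite[\S\S2, 4, 5]{dBM}}]\label{pro:known}
Let $(\mg,g)$ be a metric Lie algebra.
\begin{enumerate}
\item Every conformal Killing tensor of degree at most $2$ is Killing.
\item If $\dim\mg\le3$, or if $\mg$ has a codimension one abelian ideal, then $(\mg,g)$ is of Killing type.
\end{enumerate}
\end{pro}

\begin{ex}\label{ex:jacobi}
On $\R^4=\C^2$, with coordinates $v,w$ and $\LL=|v|^2+|w|^2$, consider the real derivation given by $\dd v=w\bar v$ and $\dd w=-v^2$. It satisfies $\dd\LL=0$, so it has the form \eqref{eq:d} for some skew-symmetric bracket. One computes
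\[
\dd(v^3+w^2\bar v)=\LL\cdot vw.
\]
The real part of $vw$ is not the image under $\dd$ of a linear form. Therefore the real part of $v^3+w^2\bar v$ is not of Killing type. Without the Jacobi identity, Theorem \ref{teo:main} is thus false.
\end{ex}

\section{Conformal Killing tensors on some classes of Lie groups}

We begin with metric Lie algebras in which a subspace is rotated by the flow of $X$ without acting back on its orthogonal complement.

\begin{teo}\label{teo:passive}
Suppose that $\mg=\mb\oplus\mm$ is an orthogonal sum of subspaces with $\mm\ne0$, $\dd\mb\subset\Sym^2\mb$ and $\dd\mm\subset\mb\cdot\mm$. Then $(\mg,g)$ is of Killing type.
\end{teo}

\begin{proof}
Fix a basis $\{b_i\}$ of $\mb$ and write $\dd x=\sum b_i\cdot M_ix$ for $x\in\mm$, with $M_i\in\mathrm{End}(\mm)$. The component of $\dd\LL=0$ in $\mb\cdot\Sym^2\mm$ shows that each $M_i$ is skew-symmetric. Hence $\dd$ preserves $N:=\Sym^*\mb\otimes\Sym_0^*\mm$, where $\Sym_0^*\mm$ is the space of trace-free tensors on $\mm$.

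Write $\LL=\LL_\mb+\LL_\mm$. We have $\Sym^*\mg=\bigoplus_{k\geq 0}N\cdot\LL_\mm^k$, and multiplication by $\LL_\mb$ preserves $N$. Division by $\LL$ therefore gives $\Sym^*\mg=N\oplus(\LL)$. If $K=K_N+\LL R$ is conformal Killing, with $K_N\in N$, then $\dd K_N\in N\cap(\LL)=0$.
\end{proof}

\begin{remark}
For a 2-step nilpotent algebra one takes for $\mb$ the center, and for an algebra with an orthogonal abelian factor one takes for $\mm$ this factor. The theorem also applies to every metric obtained from a bi-invariant one by an arbitrary change on a proper subalgebra $\mb$. Indeed, $\LL$ then differs from an ad-invariant tensor by an element of $\Sym^2\mb$. By \cite{DZ}, this covers the naturally reductive left-invariant metrics on compact simple Lie groups.
\end{remark}

We turn to products. Related results are known for conformal Killing 2-tensors on compact products \cite{HMS}, and for Killing tensors on products with a compact factor \cite{MN}.

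\begin{teo}\label{teo:prod}
If $\mg=\mg_1\oplus\mg_2$ is an orthogonal direct sum of two non-zero ideals, then $(\mg,g)$ is of Killing type.
\end{teo}

\begin{proof}
Write $\LL=\LL_1+\LL_2$ and $\dd=\dd_1+\dd_2$, and let $\A_1$ and $\A_2$ be the quotients of $\C\otimes\Sym^*\mg_1$ and $\C\otimes\Sym^*\mg_2$ by $\LL_1-1$ and $\LL_2+1$ respectively.

The elements of $\A_1$ are functions on the unit sphere of $\mg_1$, and $\dd_1$ generates a flow on this sphere, which preserves the supremum norm. Consequently, on every finite-dimensional invariant subspace of $\A_1$, the operator $\dd_1$ is diagonalizable with imaginary eigenvalues. The substitution $x\mapsto ix$ exchanges the ideals $(\LL_2+1)$ and $(\LL_2-1)$ and conjugates $\dd_2$ to $i\dd_2$. So on every finite-dimensional invariant subspace of $\A_2$, the operator $\dd_2$ is diagonalizable with real eigenvalues.

Let $K$ be a conformal Killing $m$-tensor. Write its class in $\A_1\otimes\A_2$ as $\sum f_a\otimes h_a$, where both families are linearly independent. From
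\[
\sum\dd_1f_a\otimes h_a=-\sum f_a\otimes\dd_2h_a
\]
we see that their spans are invariant, and that the matrix of $\dd_1$ is minus the transpose of the matrix of $\dd_2$. Both matrices therefore vanish, and the class of $K$ lies in $\ker\dd_1\otimes\ker\dd_2$.

The filtration of $\A_j$ by degree and the subspace $\ker\dd_j$ are stable under $x\mapsto-x$. We can thus choose a basis of $\A_j$ which consists of classes of homogeneous polynomials, is adapted to the filtration, and contains a basis of $\ker\dd_j$. A homogeneous polynomial whose class lies in $\ker\dd_j$ is Killing, by homogeneity. In these bases, the class of $K$ is a sum of terms $f\otimes h$ with $f,h$ Killing and $m-\deg f-\deg h$ even and non-negative. The complex Killing tensor
\[
K':=\sum f\cdot h\cdot\LL_1^{(m-\deg f-\deg h)/2}
\]
agrees with $K$ on $\{\LL_1=1,\ \LL_2=-1\}$. By homogeneity and density it agrees with $K$ on $\{\LL=0\}$. Hence $K-\operatorname{Re}K'\in(\LL)$.
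\end{proof}

The Lie algebras in the next statement are, by Heintze \cite{He}, the solvable ones which admit a metric of negative curvature. The metric $g$ is arbitrary.

\begin{teo}\label{teo:heintze}
Let $\mg=\R t\ltimes\mn$, where $\mn\neq0$ is nilpotent and all eigenvalues of $\ad_t|_\mn$ have positive real part. Then $(\mg,g)$ has no non-zero null integral of positive degree. In particular it is of Killing type.
\end{teo}

\begin{proof}
Adding an element of $\mn$ to $t$ does not change the eigenvalues, so we may assume that $t$ is a unit vector orthogonal to $\mn$. Split $\mn=\mn_0\oplus\mn_1\oplus\cdots$ orthogonally along its lower central series. Give order $k$ to $\mn_k$ and order $0$ to $t$. Let $M$ be the block diagonal part of $\ad_t|_\mn$, extended as a derivation of $\Sym^*\mn$. It has the same eigenvalues on $\mn$ as $\ad_t$, so it is injective in positive degrees. Let $\LL_0$ be the metric tensor of $\mn_0$. Up to terms of higher order,
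\[
\LL=t^2+\LL_0,\qquad \dd t=-\tfrac12M(\LL_0),\qquad \dd x=t\cdot Mx\quad(x\in\mn_k).
\]

A non-zero null integral of positive degree has a representative of degree at most one in $t$. Let $P+tP'\ne0$ be its part of lowest order, with $P,P'\in\Sym^*\mn_\C$. Then $t^2+\LL_0$ divides
\[
t\,M(P)-\tfrac12M(\LL_0)P'+t^2M(P').
\]
This gives $M(P)=0$ and $\frac12M(\LL_0)P'+\LL_0M(P')=0$. The second equation implies $M(\LL_0P'^2)=0$. Hence $P=P'=0$, a contradiction.
\end{proof}

\section{The null quadric in dimension 4}

From now on $\dim\mg=4$. Let $Q:=\{\LL=0\}\subset\PP(\mg_\C)$, so that $Q\simeq\PP^1\times\PP^1$. A divisor on $Q$ has a type $(a,b)$, and the intersection form is $(a,b)\cdot(a',b')=ab'+a'b$. The effective divisors of type $(n,n)$ are the divisors $\dv G$ of the non-zero elements $G\in\A$ of degree $n$.

Since $g$ is definite, complex conjugation has no fixed point on $Q$. Every line of $Q$ is disjoint from its conjugate, so conjugation preserves types. We call a divisor \emph{real} if it equals its conjugate. The real effective divisors of type $(1,1)$ are the sections by real planes, and these are smooth conics. A real divisor meets a generic such conic in conjugate pairs of points, so its type has $a+b$ even. We shall repeatedly use that three independent real linear forms have no common zero on $Q$.

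\subsection{Invariant divisors}

The field $X$ induces a section $V$ of $\mathrm TQ\otimes\mathcal O(1,1)$. On the chart where a linear form $\ell$ does not vanish, $V$ is represented by the derivation $\ell^{-1}\dd$. The zeros of $V$ are the points $\pp=[\xi]$ with $X(\xi)=\lambda\xi$ for some $\lambda\in\C$. If they are all non-degenerate, their number is
\[
c_2\bigl(\mathcal O(3,1)\oplus\mathcal O(1,3)\bigr)=10.
\]

At a zero $\pp$ we choose a local vector field representing $V$, still denoted by $V$. If $\lambda\ne0$ we take $-(\ell/\dd\ell)\,\dd$, where $\ell(\xi)\neq0$. If $\lambda=0$ we take $\ell^{-1}\dd$, where $\ell(\xi)=1$. The eigenvalues $\rho_1,\rho_2$ of its linear part are the \emph{exponents} at $\pp$.

An effective divisor $D$ is \emph{invariant} if its local equations $k$ satisfy $Vk\in(k)$. Its irreducible components are then invariant too, and two distinct invariant irreducible curves can only meet at zeros of $V$. The \emph{weight} of $D$ at $\pp$ is
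\[
\mu_\pp(D):=(Vk/k)(\pp).
\]
It vanishes if $\pp\notin D$. It is additive in $D$, and we extend it linearly to combinations of invariant curves.

If $G\in\A$ has degree $n$, then $\dv G$ is invariant if and only if $\dd G=\kappa G$ for a linear form $\kappa$. In that case
\begin{equation}\label{eq:weight}
\mu_\pp(\dv G)=n-\frac{\kappa(\xi)}\lambda\quad\text{if }\lambda\neq0,\qquad
\mu_\pp(\dv G)=\kappa(\xi)\quad\text{if }\lambda=0.
\end{equation}

The next two lemmas are standard facts on foliations, in the form in which we need them.

\begin{lm}\label{lm:local}
Let $\pp$ be a zero whose exponents are not both $0$. There are formal coordinates $(u,v)$ at $\pp$ in which every effective invariant divisor $D$ has an equation involving only monomials $u^iv^j$ with $i\rho_1+j\rho_2=\mu_\pp(D)$. More precisely:
\begin{enumerate}
\item if $\rho_1:\rho_2=b:a$ with coprime positive integers $a,b$, the equation can be taken to be $u^iv^j\prod_l(u^a-c_lv^b)$;
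\item otherwise it can be taken to be a monomial.
\end{enumerate}
A given smooth invariant curve through $\pp$, or two transversal ones, can be taken as coordinate axes.
\end{lm}

\begin{proof}
By the Poincar\'e--Dulac theorem, the semisimple part in the Jordan decomposition of $V$ is $V_s=\rho_1u\partial_u+\rho_2v\partial_v$ in suitable formal coordinates. The ideal $I=(k)$ of $D$ is invariant under $V$, hence under $V_s$, so it contains the eigencomponents of $k$. Both derivations act by $\mu_\pp(D)$ on the line $I/(u,v)I$. Therefore the component of $k$ with this eigenvalue generates $I$.

In case (1), this generator is a quasi-homogeneous polynomial and factors as stated. In case (2), its monomials are totally ordered by divisibility, so it is a monomial times a unit. For a smooth curve the generator is an eigenfunction of $V_s$ with non-zero differential, so it can serve as a coordinate.
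\end{proof}

\begin{lm}[Camacho--Sad formula, cf.\ \cite{CS}, \cite{Br}]\label{lm:index}
If all zeros of $V$ are non-degenerate, then any two combinations $D,D'$ of invariant curves satisfy
\[
D\cdot D'=\sum_\pp\frac{\mu_\pp(D)\,\mu_\pp(D')}{\rho_1(\pp)\,\rho_2(\pp)}.
\]
\end{lm}

\begin{proof}
We may assume that $D$ and $D'$ are irreducible. On the normalization of $D'$, let $\eta$ be the local meromorphic 1-form with $\eta(V)=1$. If $k_\alpha$ are local equations of $D$, the forms $(Vk_\alpha/k_\alpha)\eta$ differ on overlaps by the logarithmic differentials of $k_\alpha/k_\beta$. They define a meromorphic connection on the pull-back of $\mathcal O(D)$, so the sum of their residues is $D\cdot D'$.

On a branch $\gamma$ of $D'$ at a zero $\pp$, the field $V$ has a simple zero with some eigenvalue $\rho_\gamma$, and the residue is $\mu_\pp(D)/\rho_\gamma$. It remains to check that $1/\rho_\gamma=\mu_\pp(\gamma)/(\rho_1\rho_2)$. This is clear if $\gamma$ is an axis. Otherwise, by Lemma \ref{lm:local}, $\gamma$ is given by $u^a=cv^b$ and $(\rho_1,\rho_2)=(b\rho,a\rho)$ for some $\rho$. Then $\rho_\gamma=\rho$ and $\mu_\pp(\gamma)=ab\rho$.
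\end{proof}

\subsection{Splitting the divisor of a null integral}

In this subsection we assume that there is a product $\Pi$ of two real linear forms such that, for all $\xi\in\mg_\C$,
\begin{equation}\label{eq:Pi}
\begin{gathered}
(\dd\Pi)(\xi)=\tr(\ad_\xi)\,\Pi(\xi),\\
g(\xi,[\cdot,\cdot])\text{ is non-degenerate whenever }\Pi(\xi)\neq0.
\end{gathered}
\end{equation}
We call $\{\Pi=0\}\subset Q$ the \emph{boundary} and its complement the \emph{interior}. The boundary consists of one or two invariant conics.

At an interior zero we have $\lambda\ne0$, because $X(\xi)=0$ would put $\xi$ in the kernel of $g(\xi,[\cdot,\cdot])$. Scale $\xi$ so that $\lambda=1$. The differential of $X$ at $\xi$ then has the eigenvalue $2$ on $\C\xi$, the eigenvalue $-1$ on $\mg_\C/\xi^\perp$, and the eigenvalues $1-\rho_1$, $1-\rho_2$ on $\xi^\perp/\C\xi$. Its trace is $\tr\ad_\xi=(\dd\Pi/\Pi)(\xi)=2$. Hence
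\begin{equation}\label{eq:trace}
\rho_1+\rho_2=1\qquad\text{at every interior zero.}
\end{equation}

Let $F\ne0$ be a real null integral of degree $m>0$, and put $E:=\frac1m\dv F$. By \eqref{eq:weight}, $E$ has weight $1$ at the zeros with $\lambda\neq0$ and weight $0$ at the others. Let $D$ be the divisor obtained from $\dv F$ by deleting the boundary conics.

\begin{pro}\label{pro:key}
Assume the following.
\begin{enumerate}
\item[(a)] The boundary contains exactly $10-2r$ zeros, with $r\le3$. They are non-degenerate, and
\[
W:=\frac12\sum_{\pp\text{ in the boundary}}\frac{\mu_\pp(E)^2}{\rho_1(\pp)\rho_2(\pp)}-1
\]
is a positive real number.
\item[(b)] No real plane section is a component of $D$.
\item[(c)] For every real effective divisor $P\le D$, of type $(n+\delta,n-\delta)$ say, there is a combination $P'=\bar\mu(P)E+(\text{boundary conics})$, with real coefficients, which has type $(n,n)$ and has the same weight as $P$ at each boundary zero.
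\end{enumerate}
Then there are exactly $2r$ interior zeros, and $D$ is a sum of reduced real divisors $D_k$ of type $(n_k,n_k)$ with $n_k\ge2$. Each $D_k$ has weight $\bar\mu(D_k)$ at every interior zero. Moreover, if $\bar\mu:=\bar\mu(D_k)>1$, then $\bar\mu$ is rational, every interior zero has exponents $(\bar\mu,1-\bar\mu)$, and
\begin{equation}\label{eq:key}
W\bar\mu(\bar\mu-1)=r.
\end{equation}
\end{pro}

\begin{proof}
Let $C$ be an irreducible component of $D$. Let $P=C$ if $C$ is real, and $P=C+\bar C$ otherwise. We call the divisors $P$ obtained in this way the \emph{real components} of $D$. By (b), one entry of the type of $P$ is at least $2$. Hence $C$ has multiplicity at most $m/2$ in $\dv F$.

Consider an interior zero, with exponents $(\rho,1-\rho)$, and suppose that $\rho\notin\Q\cap(0,1)$. By Lemma \ref{lm:local}, $D$ has a local equation $u^iv^j$ with
\[
i\rho+j(1-\rho)=m,\qquad i,j\le m/2.
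\]
Thus $i\ne j$. Exchanging the exponents if necessary, we may assume $i>j$, and then $\rho=(m-j)/(i-j)\ge2$. So at every interior zero $\rho$ is rational, and either $0<\rho<1$ or $\rho\ge2$. In particular all zeros are non-degenerate, and the interior ones form $r$ conjugate pairs.

Let $(\rho_l,1-\rho_l)$ be the exponents of the $l$-th pair, and put $w_l:=1/(\rho_l(\rho_l-1))$. Either $w_l\le-4$ or $0<w_l\le\frac12$. Lemma \ref{lm:index} applied to $E\cdot E=2$ gives $\sum w_l=W$. Since $W>0$ and $r\le3$, the first alternative cannot occur. Therefore
\[
\rho_l\ge2\text{ and }w_l>0\text{ for all }l,\qquad W\le\tfrac32.
\]

Now let $P\le D$ be real, effective and reduced, of type $(n+\delta,n-\delta)$. Here $\delta$ is an integer, since the sum of the two entries is even. By Lemma \ref{lm:local}, the weight $\mu_l$ of $P$ at the $l$-th pair belongs to $\{0,1,\rho_l,1-\rho_l\}$. Put $\bar\mu:=\bar\mu(P)$. The difference $P-P'$ has type $(\delta,-\delta)$, weight $0$ at the boundary zeros and weight $\mu_l-\bar\mu$ at the $l$-th pair. Lemma \ref{lm:index}, applied to $(P-P')\cdot E=0$ and to $(P-P')^2=-2\delta^2$, yields
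\begin{equation}\label{eq:variance}
\sum_lw_l(\mu_l-\bar\mu)=0,\qquad\sum_lw_l(\mu_l-\bar\mu)^2=\delta^2.
\end{equation}
It follows that
\[
\delta^2+W\bar\mu(\bar\mu-1)=\sum_lw_l\,\mu_l(\mu_l-1).
\]
Each term on the right equals $0$ or $1$. Hence $\delta^2\le r+W/4<4$, that is, $|\delta|\le1$.

The two entries of the type of $D$ are equal. So, counted with multiplicities, $D$ has as many real components with $\delta=1$ as with $\delta=-1$. Grouping them in pairs, and leaving those with $\delta=0$ alone, we write $D$ as a sum of reduced real divisors $D_k$ of type $(n_k,n_k)$. By (b), $n_k\ge2$. The second identity in \eqref{eq:variance}, applied to $D_k$, shows that $\mu_l=\bar\mu(D_k)$ for all $l$. If this number exceeds $1$, it must equal $\rho_l$ for all $l$, and $\sum w_l=W$ becomes \eqref{eq:key}.
\end{proof}

\section{4-dimensional metric Lie algebras}

A non-solvable Lie algebra of dimension 4 is the direct sum of a simple algebra and $\R$. A solvable one has a nilradical of dimension at least 2. If it is nilpotent, or if its nilradical is $\R^3$, it has a codimension one abelian ideal and Proposition \ref{pro:known} applies. Two solvable cases remain:
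\begin{itemize}
\item the nilradical is the 3-dimensional Heisenberg algebra;
\item the nilradical is $\R^2$, and the quotient acts on it by two independent real or complex conjugate characters.
\end{itemize}

\subsection{Unimodular case}

The following argument also gives a short proof in the non-solvable case, which is due to \cite{dBM}.

\begin{pro}\label{pro:unimod}
Suppose that $\mg$ is non-solvable, or is unimodular with Heisenberg nilradical. Then $(\mg,g)$ is of Killing type.
\end{pro}

\begin{proof}
In both cases $\mg$ has a central element $z\neq0$ and an ad-invariant tensor $C\in\Sym^2\mg$ which is not a multiple of $z^2$. In the first case $C$ is the Casimir element of the simple factor. In the second case write $\mg=\R t\ltimes\mh$. Then $\ad_t$ kills the center $\R z$ of $\mh$, and is trace-free and invertible on $\mh/\R z$. If $x,y$ is a basis of $[t,\mh]$ with $[x,y]=z$, we can take $C=2tz+[t,x]\cdot y-[t,y]\cdot x$.

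Both $z$ and $C$ are Killing. If $C$ is a combination of $\LL$ and $z^2$, then $\LL$ is ad-invariant and $\dd=0$. If $V=0$, then $\dd(x/z)=0$ on the null cone for every $x\in\mg$, so every vector is conformal Killing, and again $\dd=0$ by Proposition \ref{pro:known}.

In the remaining case, the field of rational first integrals of $V$ has transcendence degree one, since it contains the non-constant function $C/z^2$. By Gordan's form of L\"uroth's theorem, it equals $\C(\varphi)$ for some $\varphi$. Write $C/z^2=R(\varphi)$. Distinct fibres of $\varphi$ have no common component, and the conic $\{z=0\}$ is irreducible. So $R$ has only one pole, which we move to infinity. Then $\varphi=G/z^k$, where $G$ is a null integral of degree $k$ not divisible by $z$, and $k\deg R\le2$. By Proposition \ref{pro:known}, $G$ is the class of a complex Killing tensor.

If $F$ is a null integral of degree $m$, then $F/z^m$ is a rational function of $\varphi$ whose only pole on $Q$ is $\{z=0\}$, with order at most $m$. It is therefore a polynomial in $\varphi$ of degree at most $m/k$, and $F\in\C[z,G]$.
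\end{proof}

\subsection{Non-unimodular case with Heisenberg nilradical}

Let $t$ be a unit vector orthogonal to the nilradical $\mh$, and let $z$ span the center of $\mh$. After rescaling the metric and changing the sign of $t$ we may assume that $[t,z]=z$. Then $\ad_t$ has trace $1$ on $\mh/\R z$. If its two eigenvalues on this quotient have positive real part, Theorem \ref{teo:heintze} applies. Otherwise they are $1+s$ and $-s$ for some $s\ge0$, which we assume from now on.

Choose corresponding eigenvectors $x,y\in\mh$ modulo $z$. Then
\begin{equation}\label{eq:heis}
\dd z=tz,\qquad \dd x\equiv(1+s)\,tx,\qquad \dd y\equiv-s\,ty\pmod z.
\end{equation}
The Pfaffian of $g(\xi,[\cdot,\cdot])$ is a non-zero multiple of $z(\xi)^2$, so \eqref{eq:Pi} holds with $\Pi=z^2$. The boundary is the conic $\Gamma:=\{z=0\}$.

Let $\pa_\pm$ be the two points of $\Gamma$ where $y=0$, and $\pb_\pm$ the two points where $x=0$. They are zeros of $V$, and $t$ does not vanish at them. By \eqref{eq:heis}, $V|_\Gamma$ is a non-zero section of a line bundle of degree 4, so it has no other zero. Formula \eqref{eq:weight} and its restriction to $\Gamma$ give the following exponents. We list first the exponent along $\Gamma$, then the weight of $\Gamma$:
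\begin{equation}\label{eq:expheis}
\pa_\pm:\ \Bigl(\frac{1+2s}{1+s},\frac s{1+s}\Bigr),\qquad\qquad
\pb_\pm:\ \Bigl(\frac{1+2s}s,\frac{1+s}s\Bigr)\quad\text{if }s>0.
\end{equation}
If $s=0$, then $\lambda=0$ at $\pb_\pm$, and the two exponents there are equal and non-zero.

\begin{lm}\label{lm:noplane}
The only invariant real plane section is $\Gamma$.
\end{lm}

\begin{proof}
Another one, say $\{\ell=0\}$, would meet $\Gamma$ in $\pa_\pm$ or in $\pb_\pm$. So $\ell$ would be a non-central element of $\mh$, and $\dd\ell=\kappa\ell+c\LL$ with $c\in\R$. On the real plane $\mh\cap\ell^\perp$ this reads $g(\xi,[\xi,\ell])=c|\xi|^2$. The left-hand side is the product of the linear form $z$ and of the coefficient of $z$ in $[\xi,\ell]$. Neither factor vanishes identically on this plane, because $\ell$ is not central. Such a product is not a multiple of $|\xi|^2$.
\end{proof}

\begin{pro}\label{pro:heis}
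If $s\ne1$, there is no non-zero null integral of positive degree. If $s=1$, either the same holds, or the null integrals are the multiples of the powers of a single Killing $3$-tensor.
\end{pro}

\begin{proof}
Let $F\neq0$ be a real null integral of degree $m>0$.

Suppose first that $s=0$. At $\pb_\pm$ the weight of $\dv F$ is $0$, so $F$ does not vanish there, by Lemma \ref{lm:local}. In particular $\Gamma$ is not a component of $\dv F$. At $\pa_\pm$ the exponents are $(1,0)$, so $\dv F$ is locally $m$ times a smooth curve transversal to $\Gamma$. Every component of $\dv F$ meets $\Gamma$, and can only do so at $\pa_\pm$. Hence $\dv F$ is $m$ times a real plane section, contradicting Lemma \ref{lm:noplane}.

Now let $s>0$. We check the hypotheses of Proposition \ref{pro:key}. By \eqref{eq:expheis}, (a) holds with
\[
r=3,\qquad W=\frac{(1+s)^2}{s(1+2s)}+\frac{s^2}{(1+s)(1+2s)}-1=\frac1{s(1+s)}.
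\]
Condition (b) follows from Lemma \ref{lm:noplane}. A real effective divisor $P\le D$ cuts on $\Gamma$ a divisor $j(\pa_++\pa_-)+i(\pb_++\pb_-)$ with $i+j=n$. Its weights at these points are $j$, respectively $i$, times the exponent along $\Gamma$. Using \eqref{eq:expheis}, we see that (c) holds with
\[
\bar\mu(P)=(1+s)j-si,\qquad P'=\bar\mu(P)E+(n-\bar\mu(P))\Gamma.
\]

We thus obtain $D=\sum D_k$. Since $D$ has weight $m$ at the interior zeros,
\begin{equation}\label{eq:sum}
\sum\bar\mu(D_k)=m\ge\sum n_k,
\end{equation}
with equality if and only if $\Gamma$ is not a component of $\dv F$.

Consider any $D_k$ with $\bar\mu:=\bar\mu(D_k)\ge n_k$. At least one exists by \eqref{eq:sum}. Let $i,j$ be its intersection numbers with $\Gamma$ as above. Since $\bar\mu\ge2$, equation \eqref{eq:key} gives
\begin{equation}\label{eq:mus}
\bar\mu(\bar\mu-1)=3s(1+s),
\end{equation}
which implies $1+s<\bar\mu<2(1+s)$. The inequality $\bar\mu=j+(j-i)s\ge i+j$ forces $j>i$. As $\bar\mu$ is rational, so is $s$.

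Write $\beta:=s/(1+s)=a/b$ in lowest terms. The exponents at $\pb_+$ are in the ratio $(a+b):b$. Since $D_k$ is reduced, Lemma \ref{lm:local} shows that its branches at $\pb_+$ meet $\Gamma$ with multiplicity $b$, except for at most one which meets it transversally. Hence $i=qb+\varepsilon$ with $q\in\mathbb Z$ and $\varepsilon\in\{0,1\}$. The number
\[
\frac{\bar\mu}{1+s}=j-\beta i=(j-qa)-\beta\varepsilon
\]
lies strictly between $1$ and $2$. So $\varepsilon=1$, this number equals $2-\beta$, and $\bar\mu=2+s$. Now \eqref{eq:mus} gives $s=1$ and $\bar\mu=3$. Finally $2j-i=3$ and $i+j\le3$ give $(i,j)=(1,2)$ and $n_k=3$.

We have shown that $\bar\mu(D_k)\ge n_k$ implies $\bar\mu(D_k)=n_k=3$. By \eqref{eq:sum}, this equality holds for every $k$, and $\Gamma$ is not a component of $\dv F$. Thus $m$ is a multiple of $3$, and the restriction of $F$ to $\Gamma$ is a non-zero multiple of $(xy^2)^{m/3}$. In particular, the null integrals of a given degree form a space of dimension at most one.

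Write $D_1=\dv G$ with $G$ a real cubic, and $\dd G=\kappa G$ in $\A$. The weight of $D_1$ is $3$ at all ten zeros, so $\kappa$ vanishes at all of them by \eqref{eq:weight}. The boundary zeros span the hyperplane $z=0$, and the interior ones lie outside it. Hence $\kappa=0$, and $G$ is a null integral. It remains to show that $G$ has a Killing representative.

The eigenvalues $2,-1,1$ of $\ad_t|_\mh$ are distinct, so we can choose $x,y$ with
\[
[t,x]=2x,\qquad[t,y]=-y,\qquad[x,y]=z,
\]
and such that $x^2$ has coefficient $1$ in $\LL$. Represent $G$ by $G_0+tG_1$ with $G_0,G_1\in\R[x,y,z]$. At $\pa_\pm$ the exponents are $(\frac32,\frac12)$ and $D_1$ has weight $3$, so $G$ vanishes there to order at least two. Near these two points we can put $x=1$ and use $y,z$ as coordinates, and $t$ is then given by two opposite non-vanishing functions. It follows that $G_0,G_1\in(y,z)^2$. As $G$ is a multiple of $xy^2$ modulo $z$, we get $G=xA+tA'+A''$, where $A''$ is a cubic in $y,z$ and
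\[
A=a_0y^2+a_1yz+a_2z^2,\qquad A'=b_1yz+b_2z^2.
\]

We have $\frac12\{\LL,G\}=\LL B$ for some quadratic $B$. Grade polynomials by their degree in $(t,x)$. The Poisson bracket lowers this degree by one, so $B$ depends only on $y,z$. The terms of degree two give
\[
t\,\{t,xA+tA'\}+x\,\{x,xA+tA'\}=(t^2+x^2)B.
\]
Comparing the coefficients of $tx$, $t^2$ and $x^2$, we find
\[
2a_1yz+(4a_2+b_1)z^2=0,\qquad B=2b_2z^2,\qquad B=2(a_0-b_1)yz+(a_1-2b_2)z^2.
\]
Hence $a_1=0$, then $b_2=0$, and finally $B=0$.
\end{proof}

\subsection{Case of a 2-dimensional nilradical}

Let $\mn$ be the nilradical and $\ma:=\mn^\perp$. Fix an orthonormal basis $p_1,p_2$ of $\ma$, and let $J$ be the rotation with $Jp_1=p_2$ and $Jp_2=-p_1$. There are bases $y_1,y_2$ of $\mn_\C$ and $\alpha_1,\alpha_2$ of $\ma_\C$ such that $[p,y_i]=g(\alpha_i,p)y_i$ for all $p\in\ma$. For $\mg=\aff(\R)\oplus\aff(\R)$ they are real. For $\mg=\aff(\C)$ we have $y_2=\bar y_1$ and $\alpha_2=\bar\alpha_1$. Write
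\[
[p_1,p_2]=b_1y_1+b_2y_2,\qquad\LL=p_1^2+p_2^2+c_1y_1^2+2\gamma y_1y_2+c_2y_2^2,
\]
and put $u_1:=c_1y_1^2+\gamma y_1y_2$ and $u_2:=c_2y_2^2+\gamma y_1y_2$. By \eqref{eq:d}, for $p\in\ma_\C$,
\begin{equation}\label{eq:rank2}
\dd y_i=\alpha_iy_i,\qquad\dd p=-(b_1y_1+b_2y_2)\,Jp-\sum_ig(\alpha_i,p)\,u_i.
\end{equation}

The curves $\Gamma_i:=\{y_i=0\}$ are invariant. They meet transversally at the two points $\pn_\pm:=[p_1\pm ip_2]$. These are zeros with $\lambda=0$ and with exponents $\alpha_1(\pn_\pm)$, $\alpha_2(\pn_\pm)$, where forms are evaluated on the indicated representatives. Moreover, the linear forms $\ell_i:=J\alpha_i-b_iy_i$ satisfy
\begin{equation}\label{eq:ell}
\dd\ell_1\equiv0\pmod{y_2},\qquad\dd\ell_2\equiv0\pmod{y_1}.
\end{equation}

\begin{pro}\label{pro:affC}
Let $\mg=\aff(\C)$. If $b_1=c_1=0$, the null integrals are the multiples of the powers of a Killing vector. Otherwise there is no non-zero null integral of positive degree.
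\end{pro}

\begin{proof}
Here $b_2=\bar b_1$ and $c_2=\bar c_1$. The vector $\alpha:=\alpha_1+\alpha_2$ is real and non-zero. Let $F\ne0$ be a real null integral of degree $m>0$.

If $b_1=c_1=0$, then $J\alpha$ is Killing by \eqref{eq:rank2}. On the hyperplane $J\alpha=0$, the field $X$ is that of the subalgebra $\R\alpha\ltimes\mn$, which satisfies the hypothesis of Theorem \ref{teo:heintze}. So $F$ is divisible by $J\alpha$ in the integral domain $\A$, and the first claim follows by induction on $m$.

Assume now $(b_1,c_1)\ne(0,0)$. If $c_1\ne0$, then $\Gamma_2$ is a smooth conic, on which $V$ is not identically zero because $\dd(\ell_1/y_1)=-\alpha_1\ell_1/y_1$ there. If $c_1=0$, then $\Gamma_2$ consists of two lines, which meet at the point $\po$ where $p_1=p_2=y_2=0$. By \eqref{eq:rank2}, $\po$ is a zero with $\lambda=0$ and with non-zero opposite exponents, proportional to $b_1$. So $V$ is not identically zero on either line. Since $\dv F$ has weight $0$ at $\po$, Lemma \ref{lm:local} shows that the two lines have the same multiplicity in $\dv F$.

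As $F$ is real, in both cases all components of $\Gamma_1\cup\Gamma_2$ have the same multiplicity $k$ in $\dv F$. Suppose that $F(\pn_+)=0$. The weight of $\dv F$ at $\pn_+$ is $0$, so we are in case (2) of Lemma \ref{lm:local}, and $\dv F$ has the local equation $(y_1y_2)^k$ with $k>0$. Its weight is then $k\alpha(\pn_+)\ne0$, which is absurd. Hence $F(\pn_+)\neq0$.

By \eqref{eq:ell}, $F/\ell_1^m$ is constant on each component of $\Gamma_2$. If there are two components, the constants agree because $\ell_1(\po)\ne0$. Thus $F=c\,\ell_1^m$ on $\Gamma_2$ and, by conjugation, $F=\bar c\,\ell_2^m$ on $\Gamma_1$. Evaluating at $\pn_+$, we get $|\alpha_1(\pn_+)|=|\alpha_2(\pn_+)|$. If $\alpha_1=a_1p_1+a_2p_2$, this says that $a_1\bar a_2$ is real, which contradicts the independence of $\alpha_1$ and $\bar\alpha_1$.
\end{proof}

\begin{pro}\label{pro:toda}
Let $\mg=\aff(\R)\oplus\aff(\R)$. A non-zero null integral of positive degree exists if and only if $b_1=b_2=\gamma=0$ and $\alpha_1,\alpha_2$ are the simple roots of a root system of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$. In this case the null integrals are the multiples of the powers of a Killing tensor of degree $2$, $3$, $4$ or $6$ respectively.
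\end{pro}

\begin{proof}
We scale $y_1,y_2$ so that $c_1=c_2=1$. Condition \eqref{eq:Pi} holds with $\Pi=y_1y_2$. Let $\theta$ be the angle between $\alpha_1$ and $\alpha_2$, and put $\nu_i:=-g(\alpha_1,\alpha_2)/|\alpha_i|^2$. Then $\nu_1\nu_2=\cos^2\theta<1$.

On $\Gamma_2$ the field $V$ is not identically zero, as in the previous proof. Its four zeros are $\pn_\pm$ and the two points $\pa_\pm$ where $\ell_1=0$. At $\pa_\pm$ we have $\lambda=\alpha_1\neq0$. The exponent along $\Gamma_2$ is $1$ by \eqref{eq:ell}, and the other one is $\sigma_1:=1-(\alpha_2/\alpha_1)(\pa_\pm)$. Writing $\alpha_2=-\nu_1\alpha_1+cJ\alpha_1$ with $c\ne0$, we obtain
\[
\sigma_1=1+\nu_1-cb_1\,(y_1/\alpha_1)(\pa_\pm).
\]
The last ratio is not real, so $\sigma_1$ is real only if $b_1=0$. In the same way $\Gamma_1$ contains the zeros $\pn_\pm$ and $\pb_\pm=\{y_1=\ell_2=0\}$, the latter with exponents $(1,\sigma_2)$.

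Let $F\ne0$ be a real null integral of degree $m>0$. The exponents at $\pn_\pm$ have a non-real ratio and $\dv F$ has weight $0$ there, so $F(\pn_\pm)\ne0$ by Lemma \ref{lm:local}. This has two consequences: $D=\dv F$, and the null integrals of a given degree form a space of dimension at most one.

A real effective divisor $P\le D$ of type $(n+\delta,n-\delta)$ cuts the divisors $n(\pa_++\pa_-)$ on $\Gamma_2$ and $n(\pb_++\pb_-)$ on $\Gamma_1$. So its weight is $n$ at these four points and $0$ at $\pn_\pm$. This is condition (c) of Proposition \ref{pro:key}, with $P'=nE$. If $\delta=0$, an equation of $P$ restricts to non-zero multiples of $\ell_1^n$ on $\Gamma_2$ and of $\ell_2^n$ on $\Gamma_1$. Then $(\ell_2/\ell_1)^n$ takes the same value at $\pn_+$ and $\pn_-$, that is,
\begin{equation}\label{eq:angle}
e^{2in\theta}=1.
\end{equation}
In particular $n\ne1$, which gives condition (b).

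If $\sigma_1$ were not a positive rational number, then by Lemma \ref{lm:local} the divisor $D$ would be $m$ times a smooth curve transversal to $\Gamma_2$, near each of $\pa_\pm$. It would then be $m$ times a real plane section, which we have just excluded. The same applies to $\sigma_2$. Hence $b_1=b_2=0$ and $\sigma_i=1+\nu_i\in\Q_{>0}$. Condition (a) now holds with
\[
r=2,\qquad W=\frac1{\sigma_1}+\frac1{\sigma_2}-1=\frac{\sin^2\theta}{\sigma_1\sigma_2}.
\]
By Proposition \ref{pro:key}, $D$ is a sum of reduced divisors $D_k$, all of the same type $(n,n)$ with $n\ge2$. The four interior zeros have exponents $(n,1-n)$, and
\begin{equation}\label{eq:todan}
n(n-1)\sin^2\theta=2\sigma_1\sigma_2=2(1+\cos^2\theta+\nu_1+\nu_2).
\end{equation}

We next show that $\gamma=0$. Let $S$ be the Gram matrix of $\alpha_1,\alpha_2$. At an interior zero, scaled so that $\lambda=1$, equations \eqref{eq:rank2} give $\alpha_i=1$ and $\sum_jS_{ij}u_j=-1$. So the values of $u_1,u_2$ are the same at the four zeros. Let $T$ be the matrix $(y_k\,\partial u_j/\partial y_k)_{j,k}$. Linearizing \eqref{eq:rank2}, we see that the eigenvalues $\vartheta$ of the differential of $X$ are the solutions of $\det(\vartheta(\vartheta-1)+ST)=0$. These eigenvalues are $2,-1,n,1-n$, so
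\[
-2-n(n-1)=\tr(ST)=2S_{11}u_1+2S_{22}u_2-|\alpha_1-\alpha_2|^2\,\gamma y_1y_2.
\]
Hence $\gamma y_1y_2$, and with it $y_j^2=u_j-\gamma y_1y_2$, takes the same value at the four zeros. If $\gamma\ne0$, this determines $(y_1,y_2)$ up to a common sign and leaves room for only two zeros. So $\gamma=0$.

By \eqref{eq:angle}, $\theta$ has finite order $h$ modulo $\pi$, and $h$ divides $n$. Since $\cos^2\theta=\nu_1\nu_2$ is rational,
\[
(h,\sin^2\theta)\in\bigl\{(2,1),\ (3,\tfrac34),\ (4,\tfrac12),\ (6,\tfrac14)\bigr\}.
\]
The reduced divisor $D_1$ meets $\Gamma_2=\{v=0\}$ at $\pa_+$ with multiplicity $n\ge2$. By Lemma \ref{lm:local} it has a branch $u^a=cv^b$ with $c\neq0$, and $\sigma_1\le b\sigma_1=a\le n$. Likewise $\sigma_2\le n$. One of $\nu_1,\nu_2$ is less than $1$, so $\nu_1+\nu_2<n$, and \eqref{eq:todan} yields
\[
(n-1)\sin^2\theta<2+\frac4n.
\]
In each of the four cases this fails for $n\ge2h$. Hence $n=h$. Equation \eqref{eq:todan} now gives $\nu_1+\nu_2=0,1,\frac32,2$ respectively, while $\nu_1\nu_2=0,\frac14,\frac12,\frac34$. Therefore the pair $(2\nu_1,2\nu_2)$ is, up to order, $(0,0)$, $(1,1)$, $(1,2)$ or $(1,3)$. Up to sign these are the Cartan integers of the four root systems. Note also that $h$ divides $m$.

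Conversely, under these conditions \eqref{eq:rank2} is the Toda lattice, whose integrals are classical \cite{Bo}, \cite{Ko}. Identify $\ma$ with a Cartan subalgebra of the split semisimple Lie algebra $\ms$ with simple roots $\alpha_1,\alpha_2$, and choose root vectors with $[e_i,f_i]=\frac12\alpha_i$. Along the flow of $X$, the element
\[
\Lambda:=\xi_\ma+\sum y_i(\xi)(e_i+f_i)\qquad\text{satisfies}\qquad
\dot\Lambda=\Bigl[\Lambda,\sum y_i(\xi)(e_i-f_i)\Bigr].
\]
So every invariant polynomial on $\ms$, evaluated on $\Lambda$, is a Killing tensor. By Chevalley's theorem there is one of degree $h$ whose restriction to $\ma$ is not divisible by $p_1^2+p_2^2$. It gives a Killing tensor $G$ which is non-zero in $\A$. By the dimension bound above, every null integral of degree $m$ is a multiple of $G^{m/h}$.
\end{proof}

Collecting Propositions \ref{pro:known}, \ref{pro:unimod}, \ref{pro:heis}, \ref{pro:affC} and \ref{pro:toda} together with Theorem \ref{teo:heintze}, we obtain our main result. Its second part follows by induction on the degree, since a tensor $\LL R$ is Killing only if $R$ is Killing.

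\begin{teo}\label{teo:main}
Every metric Lie algebra $(\mg,g)$ of dimension at most $4$ is of Killing type.

Moreover, if $\mg$ is $4$-dimensional, non-unimodular and has no codimension one abelian ideal, then its algebra of Killing tensors is either $\R[\LL]$, or $\R[\LL,G]$ for a single Killing tensor $G$ of degree $1$, $2$, $3$, $4$ or $6$.
\end{teo}

All five degrees occur, by Propositions \ref{pro:affC} and \ref{pro:toda}. The exceptional case $s=1$ of Proposition \ref{pro:heis} occurs as well: with the brackets used at the end of its proof, $G=x(y^2-\frac14z^2)+tyz$ is Killing for the metric with $\LL=t^2+x^2+y^2+\frac14z^2$.

The method of Section 4 relies on the null quadric being a surface. In dimension at least 5, the question whether every metric Lie algebra is of Killing type remains open.

\begin{thebibliography}{99}

\bibitem{AvM} M.~Adler, P.~van Moerbeke, \emph{Kowalewski's asymptotic method, Kac--Moody Lie algebras and regularization}, Comm. Math. Phys. \textbf{83} (1982), 83--106.

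\bibitem{dBM} V.~del Barco, A.~Moroianu, \emph{Conformal Killing symmetric tensors on Lie groups}, J. Lie Theory \textbf{32} (2022), 1--22; arXiv:2012.08337.

\bibitem{BdBM} R.~Berto-Cuevas, V.~del Barco, A.~Moroianu, \emph{Symmetric Killing tensors on almost abelian Lie groups}, arXiv:2509.26195.

\bibitem{Bo} O.~I.~Bogoyavlensky, \emph{On perturbations of the periodic Toda lattice}, Comm. Math. Phys. \textbf{51} (1976), 201--209.

\bibitem{BKM} A.~V.~Bolsinov, A.~Yu.~Konyaev, V.~S.~Matveev, \emph{Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry}, arXiv:2611.39065.

\bibitem{Br} M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{CS} C.~Camacho, P.~Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. \textbf{115} (1982), 579--595.

\bibitem{DS} N.~S.~Dairbekov, V.~A.~Sharafutdinov, \emph{On conformal Killing symmetric tensor fields on Riemannian manifolds}, arXiv:1103.3637.

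\bibitem{DZ} J.~E.~D'Atri, W.~Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. \textbf{18} (1979), no.~215.

\bibitem{Gu} A.~Guillot, \emph{Quadratic differential equations in three variables without multivalued solutions: Part I}, arXiv:1804.10664.

\bibitem{HMS} K.~Heil, A.~Moroianu, U.~Semmelmann, \emph{Killing and conformal Killing tensors}, J. Geom. Phys. \textbf{106} (2016), 383--400.

\bibitem{He} E.~Heintze, \emph{On homogeneous manifolds of negative curvature}, Math. Ann. \textbf{211} (1974), 23--34.

\bibitem{Ko} B.~Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. \textbf{34} (1979), 195--338.

\bibitem{KT} V.~V.~Kozlov, D.~V.~Treshchev, \emph{Polynomial integrals of Hamiltonian systems with exponential interaction}, Math. USSR-Izv. \textbf{34} (1990), 555--574.

\bibitem{MN} V.~S.~Matveev, Yu.~Nikolayevsky, \emph{Killing tensors on reducible spaces}, arXiv:2401.07620.

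\bibitem{Pr} M.~Przybylska, \emph{Differential Galois obstructions for integrability of homogeneous Newton equations}, arXiv:nlin/0701058.

\bibitem{Yo} H.~Yoshida, \emph{Necessary condition for the existence of algebraic first integrals I, II}, Celestial Mech. \textbf{31} (1983), 363--379, 381--399.

\end{thebibliography}

\end{document}
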